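\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\PIdeg}{PIdeg}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Sharp bounds for IHOEs]
{Sharp bounds for iterated Hopf Ore extensions in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16T05; 16S36; 16R20; 13F35}
\keywords{Hopf Ore extension; PI-degree; Nakayama automorphism; antipode;
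Witt vectors; symmetric functions}

\begin{abstract}
Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$.
We show that the PI-degrees of the $n$-step iterated Hopf Ore extensions
(IHOEs) over $\Bbbk$ are exactly the divisors of $p^{n(n-1)/2}$. Brown and
Zhang had asked whether $p^{n/2}$ is an upper bound. The extremal examples
are cocommutative deformations of the coordinate ring of the Witt vectors of
length $n$. We also show that the orders of the Nakayama automorphisms of
$n$-step IHOEs are exactly the divisors of $p^{n-1}$. For $n\geq2$ the order
of the antipode divides $2p^{n-2}$, and it can be divisible by
$p^{\lfloor n/3\rfloor}$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p>0$.
An \emph{$n$-step iterated Hopf Ore extension}, or \emph{IHOE}, is a Hopf
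algebra
\begin{equation}\label{E0.0.1}\tag{E0.0.1}
H=\Bbbk[X_1][X_2;\sigma_2,\delta_2]\cdots[X_n;\sigma_n,\delta_n]
\end{equation}
in which each $H_{(i)}:=\Bbbk\langle X_1,\dots,X_i\rangle$ is a Hopf
subalgebra. This class, introduced in \cite{BOZZ}, contains the coordinate
rings of connected unipotent groups and the enveloping algebras of finite
dimensional solvable Lie algebras. Our starting point is the main theorem of
Brown and Zhang \cite{BZ2}.

\begin{theorem}[{\cite[Theorem 0.1]{BZ2}}]\label{thm0.1}
An $n$-step IHOE over $\Bbbk$ is a finite module over its center, which is an
affine normal domain. Its PI-degree is a power of $p$. Its antipode has order
dividing $4p^{n-1}$, and its Nakayama automorphism has order dividing $2p^n$.
\end{theorem}

No bound on the PI-degree is given there. Brown and Zhang ask which power of
$p$ occurs, and whether it is at most $p^{n/2}$, as it is for $n\leq2$
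\cite[Questions 3.5 and 3.6]{BZ2}. We determine all the possible values, both
for the PI-degree and for the order of the Nakayama automorphism.

\begin{theorem}\label{thm0.2}
Let $n\geq2$.
\begin{enumerate}
\item[(1)] {\rm (Theorems \ref{thm2.2} and \ref{thm3.7})}
A positive integer is the PI-degree of an $n$-step IHOE over $\Bbbk$ if and
only if it divides $p^{n(n-1)/2}$.
\item[(2)] {\rm (Theorems \ref{thm2.4} and \ref{thm3.7})}
A positive integer is the order of the Nakayama automorphism of an $n$-step
IHOE over $\Bbbk$ if and only if it divides $p^{n-1}$.
\item[(3)] {\rm (Theorems \ref{thm2.4} and \ref{thm4.4})}
The order of the antipode of an $n$-step IHOE over $\Bbbk$ divides $2p^{n-2}$.
For some such IHOE it is divisible by $p^{\lfloor n/3\rfloor}$.
\end{enumerate}
Every value in {\rm(1)} and {\rm(2)} is attained by a cocommutative IHOE.
\end{theorem}

In particular, $p^{n(n-1)/2}$ is the largest dimension of a simple module over
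an $n$-step IHOE. Parts (1) and (2) are optimal for all $n$ and $p$. Part (3)
shows that the largest order of the antipode grows exponentially with $n$, but
it does not determine that order.

\subsection{}
The bound $p^{n/2}$ already fails for enveloping algebras of non-restricted
Lie algebras; see \S\ref{sec5.1}. The point of Theorem \ref{thm0.2}(1) is that
the correct exponent is quadratic in $n$. A short argument, using standard
reductions for PI Ore extensions (compare \cite{CL,LM}), shows that the $i$th
step of \eqref{E0.0.1} multiplies the PI-degree by at most $p^{i-1}$. The main
task is to find a Hopf algebra in which \emph{all} of these estimates are
equalities.

We keep the coalgebra $\mathcal O(W_n)$, where $W_n$ is the group of Witt
vectors of length $n$, and replace its product by
$$a\circ b=\sum\gamma\bigl(V(a_1)*b_1\bigr)\,a_2b_2 .$$
Here $*$ is the Kronecker product of symmetric functions, $V$ is the
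Verschiebung, and $\gamma$ comes from an isogeny of $W_n$. The operator $V$
makes this an iterated Ore extension, while $\gamma$ makes the coefficients
central. The PI-degree is then controlled by the difference of Verschiebung
and Frobenius on $W_n$, whose kernel has order only $p^n$.

\subsection{}
Our constructions have several precursors. The commutative product
$\sum(a_1*b_1)a_2b_2$ on symmetric functions is the smash product of Aguiar,
Ferrer and Moreira \cite{AFM}, and products of this shape are studied
systematically by Fauser, Jarvis and King \cite{FJK}. Beli \cite{Be}
constructs analogues of the Weyl algebra from Witt vectors, in work on the
Brauer group; the auxiliary algebra $A(e)$ of Section \ref{sec3} is similar in
spirit. The examples for Theorem \ref{thm0.2}(3) come from an integral form of
a tensor power of one of Zhuang's Hopf algebras \cite{Zh}. Integral forms of
this kind for enveloping algebras appear in the work of Ryba \cite{Ry}.

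The upper bounds in parts (2) and (3) refine the arguments of \cite{BZ2}.
Bounds for the order of the antipode in terms of the coradical filtration are
given by Gilmartin \cite{Gi}. More recent work on IHOEs includes \cite{YZ}, on
subalgebras and quotients in characteristic zero, and \cite{XH}, on finite
dimensional quotients in characteristic $p$.

\subsection{}
Section \ref{sec1} recalls the facts we need about IHOEs and symmetric
functions. The upper bounds are proved in Section \ref{sec2}. The examples for
parts (1) and (2) of Theorem \ref{thm0.2} are constructed in Section
\ref{sec3}, and those for part (3) in Section \ref{sec4}. Section \ref{sec5}
contains comments and two questions. Results from \cite{BZ2} are numbered as
in its arXiv version.

\section{Preliminaries}\label{sec1}

\subsection{IHOEs and their automorphisms}
We write $\Delta(a)=\sum a_1\otimes a_2$, $\epsilon$ and $S$ for the
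coproduct, counit and antipode. The characters of a Hopf algebra $H$ form a
group $X(H)$, and $\chi\in X(H)$ defines the winding automorphism
$\tau_\chi(a)=\sum\chi(a_1)a_2$, which has the same order as $\chi$.

If $R$ is an affine $\Bbbk$-domain which is finite over its center $Z(R)$,
then $(\PIdeg R)^2$ is the rank of $R$ over $Z(R)$, and $\PIdeg R$ is the
largest dimension of a simple $R$-module \cite[Chapter 13]{McR}. We write
$Q(R)$ for the quotient division ring.

The units of an IHOE $H$ are scalars, so its Nakayama automorphism
$\nu=\nu_H$ is unique. Conventions for $\nu$ in the literature differ by
inversion, which affects none of our arguments.

\begin{proposition}\label{pro1.1}
Let $H$ be an IHOE as in \eqref{E0.0.1}, and put $H_{(0)}=\Bbbk$.
\begin{enumerate}
\item[(1)] {\rm\cite[Proposition 1.2]{BZ2}}
The variables can be chosen so that $\epsilon(X_i)=0$ and
$$\Delta(X_i)-X_i\otimes1-1\otimes X_i\in H_{(i-1)}\otimes H_{(i-1)}.$$
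Moreover $\sigma_i=\tau_{\chi_i}$ for some $\chi_i\in X(H_{(i-1)})$.
\item[(2)] {\rm\cite[Corollary 2.4]{BZ2}} $\GKdim H=n$.
\item[(3)] {\rm\cite[Propositions 5.6 and 8.1(1)]{BZ2}}
If $n=2$, then $S^2=\id$.
\item[(4)] {\rm\cite[Theorem 0.3]{BZ1}}
$\nu=S^2\tau_\eta$ for some $\eta\in X(H)$.
\item[(5)] {\rm\cite{LWW}}
The restriction of $\nu_{H_{(i)}}$ to $H_{(i-1)}$ is
$\sigma_i^{-1}\nu_{H_{(i-1)}}$.
\end{enumerate}
\end{proposition}

We always choose the variables as in (1). Call an automorphism $\phi$ of $H$
\emph{triangular} if $\phi(X_i)-X_i\in H_{(i-1)}$ for all $i$. The next lemma
isolates the argument of \cite[Proposition 1.4]{BZ2}.

\begin{lemma}\label{lem1.2}
The winding automorphisms, $S^2$ and $\nu$ are triangular. If $\phi$ is
triangular and is the identity on $H_{(j)}$, then $\phi^{p^{n-j}}=\id$.
\end{lemma}

\begin{proof}
By Proposition \ref{pro1.1}(1), $\tau_\chi(X_i)\in X_i+H_{(i-1)}$ and
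$S(X_i)\in-X_i+H_{(i-1)}$. With Proposition \ref{pro1.1}(4), this gives the
first claim. If a triangular automorphism $\psi$ is the identity on
$H_{(i-1)}$ and $\psi(X_i)=X_i+b$, then $\psi^p(X_i)=X_i+pb=X_i$. The second
claim follows by induction.
\end{proof}

\subsection{Symmetric functions and Witt vectors}\label{sec1.2}
For the facts recalled here, see \cite[Chapter I]{Mac} and \cite{Ha}. Let
$\Lambda$ be the graded Hopf algebra of symmetric functions over $\ZZ$. The
power sums $P_m$ are primitive, and $\Lambda\otimes\QQ=\QQ[P_1,P_2,\dots]$.
The equations $P_m=\sum_{d\mid m}d\,q_d^{m/d}$ define elements $q_m$ with
$\Lambda=\ZZ[q_1,q_2,\dots]$. Put $x_i=q_{p^{i-1}}$, so that
\begin{equation}\label{E1.2.1}\tag{E1.2.1}
P_{p^{i-1}}=x_1^{p^{i-1}}+p\,x_2^{p^{i-2}}+\dots+p^{i-1}x_i .
\end{equation}
Then
$$\Lambda_n:=\ZZ[x_1,\dots,x_n]=\Lambda\cap\QQ[P_1,P_p,\dots,P_{p^{n-1}}]$$
is a Hopf subalgebra. It represents the additive group of $p$-typical Witt
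vectors of length $n$, and
\begin{equation}\label{E1.2.2}\tag{E1.2.2}
\Delta(x_i)-x_i\otimes1-1\otimes x_i\in\Lambda_{i-1}\otimes\Lambda_{i-1}.
\end{equation}

There are Hopf endomorphisms $F$ and $V$ of $\Lambda$ given by
$$F(P_m)=P_{pm},\qquad V(P_m)=pP_{m/p},\qquad V(q_m)=q_{m/p},$$
where a symbol with a non-integral index is zero. For all $a\in\Lambda$ we
have $F(a)\equiv a^p$ modulo $p$.

The \emph{Kronecker product} $*$ is the commutative bilinear operation on
$\Lambda$ which corresponds to the tensor product of representations of
symmetric groups. If $P_\lambda=\prod_mP_m^{k_m}$, then
\begin{equation}\label{E1.2.3}\tag{E1.2.3}
P_\lambda*P_\mu=\delta_{\lambda\mu}z_\lambda P_\lambda,
\qquad z_\lambda=\prod_m k_m!\,m^{k_m}.
\end{equation}
Let $e:\Lambda\to\ZZ$ be evaluation at $(1,0,0,\dots)$, so that $e(P_m)=1$ for
all $m$. The Hall form is $\langle a,b\rangle=e(a*b)$.

\begin{lemma}\label{lem1.3}
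Let $a,b,c\in\Lambda$.
\begin{enumerate}
\item[(1)] $(ab)*c=\sum(a*c_1)(b*c_2)$ and $1*c=\epsilon(c)$.
\item[(2)] $*:\Lambda\otimes\Lambda\to\Lambda$ is a coalgebra map.
\item[(3)] $F(a)*b=F(a*V(b))$. Hence
$\langle F(a),b\rangle=\langle a,V(b)\rangle$.
\item[(4)] $\Lambda_n*\Lambda\subseteq\Lambda_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
These standard facts can be checked over $\QQ$ using \eqref{E1.2.3}. For (1)
and (2) it suffices to consider powers of a single $P_m$, where they reduce to
$\binom kj\,j!\,(k-j)!=k!$. Part (3) holds because multiplying each of the
$\ell$ parts of $\lambda$ by $p$ multiplies $z_\lambda$ by $p^\ell$, and
because $eF=e$. Part (4) holds because $P_\lambda*\Lambda\subseteq\QQ P_\lambda$.
\end{proof}

We use the same notation for the $\Bbbk$-linear extensions of these operations
to $\Lambda\otimes\Bbbk$. Put
$A_n=\Lambda_n\otimes\Bbbk=\mathcal O(W_n)$. In $A_n$,
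$$F(x_i)=x_i^p,\qquad V(x_1)=0,\qquad V(x_{i+1})=x_i.$$
So $F$ and $V$ preserve $A_n$. They are the comorphisms of the Frobenius $\cF$
and the Verschiebung $\cV$ of the $\Bbbk$-group $W_n$.

\section{Upper bounds}\label{sec2}

\subsection{PI-degree}
We first estimate the effect of a single Ore extension.

\begin{lemma}\label{lem2.1}
Let $D$ be a division $\Bbbk$-algebra of degree $d$ over its center $K$, where
$K$ is finitely generated of transcendence degree $t$ over $\Bbbk$. Let
$R=D[x;\sigma,\delta]$, where $\sigma$ and $\delta$ are $\Bbbk$-linear and
$\sigma^{p^t}=\id$. Then $\PIdeg R\leq p^td$.
\end{lemma}

\begin{proof}
We find a new variable $y\in D^\times x+D$ and a monic polynomial $z$ in $y$,
of degree $m$ with $1\leq m\leq p^t$, which centralizes $D$. Then $R$ is a free
left module over the polynomial ring $D[z]$, with basis $1,y,\dots,y^{m-1}$.
Right multiplication embeds $R$ in
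$M_m(D[z])\subseteq M_{md}(\overline K[z])$, which proves the lemma.

{\bf Case 1:} $\sigma(c)\neq c$ for some $c\in K$. Put
$$y=xc-cx=(\sigma(c)-c)x+\delta(c).$$
Then $ya=\sigma(a)y$ for all $a\in D$, and we take $z=y^{p^t}$.

{\bf Case 2:} $\sigma$ is the identity on $K$. By the Skolem--Noether theorem
there is $u\in D^\times$ with $\sigma(a)=u^{-1}au$ for all $a$. Put $y=ux$.
Then $\partial=[y,-]$ is a derivation of $D$, and so is each
$\partial^{p^j}=[y^{p^j},-]$. These derivations preserve $K$. Since $\Bbbk$ is
perfect, $\dim_K\mathrm{Der}_\Bbbk(K)=t$. Hence there are $s\leq t$ and
$c_j\in K$ such that $\partial^{p^s}-\sum_{j<s}c_j\partial^{p^j}$ vanishes on
$K$. This is a $K$-linear derivation of $D$, so it equals $[v,-]$ for some
$v\in D$. Take $z=y^{p^s}-\sum_{j<s}c_jy^{p^j}-v$.
\end{proof}

\begin{theorem}\label{thm2.2}
The PI-degree of an $n$-step IHOE $H$ divides $p^{n(n-1)/2}$.
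\end{theorem}

\begin{proof}
Let $2\leq i\leq n$. By Theorem \ref{thm0.1} and Proposition \ref{pro1.1}(2),
the center of $Q(H_{(i-1)})$ is finitely generated of transcendence degree
$i-1$. As $\sigma_i$ is a winding automorphism of $H_{(i-1)}$, Lemma
\ref{lem1.2} gives $\sigma_i^{p^{i-1}}=\id$. By Lemma \ref{lem2.1},
$$\PIdeg H_{(i)}\leq p^{i-1}\PIdeg H_{(i-1)}.$$
Thus $\PIdeg H\leq p^{1+2+\dots+(n-1)}$, and $\PIdeg H$ is a power of $p$ by
Theorem \ref{thm0.1}.
\end{proof}

\subsection{The antipode and Nakayama automorphism}
A step with $\sigma_i=\id$ does not change $\nu(X_1)$. The next lemma shows
that a step with $\sigma_i\neq\id$ does not enlarge the character group. In
either case we shall save a factor of $p$.

\begin{lemma}\label{lem2.3}
The kernel of the restriction map $X(H_{(i)})\to X(H_{(i-1)})$ has exponent
dividing $p$. It is trivial if $\sigma_i\neq\id$.
\end{lemma}

\begin{proof}
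By Proposition \ref{pro1.1}(1), the map $\chi\mapsto\chi(X_i)$ embeds the
kernel in $(\Bbbk,+)$. Applying an element $\chi$ of the kernel to
$X_ia=\sigma_i(a)X_i+\delta_i(a)$ gives
$$\bigl(\epsilon(a)-\chi_i(a)\bigr)\chi(X_i)=\epsilon(\delta_i(a))
\qquad(a\in H_{(i-1)}).$$
If $\sigma_i\neq\id$, then $\chi_i\neq\epsilon$, so this determines
$\chi(X_i)$.
\end{proof}

\begin{theorem}\label{thm2.4}
Let $H$ be an $n$-step IHOE with $n\geq2$. Then $S^{2p^{n-2}}=\id$ and
$\nu^{p^{n-1}}=\id$.
\end{theorem}

\begin{proof}
By Proposition \ref{pro1.1}(3), $S^2$ is the identity on $H_{(2)}$, so the
first claim follows from Lemma \ref{lem1.2}.

If every $\sigma_i$ is the identity, then $\nu(X_1)=X_1$ by Proposition
\ref{pro1.1}(5), and Lemma \ref{lem1.2} gives $\nu^{p^{n-1}}=\id$. Otherwise
$X(H)$ has exponent dividing $p^{n-1}$, by Lemma \ref{lem2.3}. Write
$\nu=S^2\tau_\eta$. The two factors commute, because $S^2$ is a coalgebra map
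and $\eta S^2=\eta$. Each has order dividing $p^{n-1}$, so the same is true
of $\nu$.
\end{proof}

\section{Deformations of the Witt vectors}\label{sec3}

\subsection{Construction}
Fix $n\geq1$ and put
$$A=A_n,\qquad C=F^n(A)=\Bbbk[x_1^{p^n},\dots,x_n^{p^n}].$$
Then $C$ is a Hopf subalgebra with $V(C)\subseteq C$, and $A$ is a free
$C$-module of rank $p^{n^2}$. Since $V^n(b)=\epsilon(b)$ for $b\in A$, Lemma
\ref{lem1.3}(1,3) gives
\begin{equation}\label{E3.0.1}\tag{E3.0.1}
c*b=\epsilon(c)\epsilon(b)\qquad(c\in C,\ b\in A).
\end{equation}
For elements of $A$, juxtaposition and $S$ refer to the usual commutative Hopf
algebra structure. We use the cocommutativity of $A$ without comment.

\begin{definition}\label{def3.1}
Let $g:A\to C$ be a $\Bbbk$-algebra map with $g(A_i)\subseteq A_i$ for all
$i\leq n$. For $a,b\in A$ put
$$\beta_g(a,b)=g\bigl(V(a)*b\bigr)\in C,\qquad
a\circ b=\sum\beta_g(a_1,b_1)\,a_2b_2 .$$
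We write $A(g)$ for the space $A$ with the product $\circ$.
\end{definition}

We need two choices of $g$. The first is the character
$e:A\to\Bbbk\subseteq C$. The second is the Hopf algebra map
$$\gamma(a)=\sum F^{n+1}(a_1)\,F^n(Sa_2),$$
which is the comorphism of the endomorphism $\cF^{n}(\cF-1)$ of $W_n$. On
$\Bbbk$-points this endomorphism has the finite kernel
$W_n(\mathbb F_p)\cong\ZZ/p^n\ZZ$, so it is surjective.

\begin{proposition}\label{pro3.2}
Let $g$ be as in Definition \ref{def3.1}.
\begin{enumerate}
\item[(1)] $A(g)$ is an associative $C$-algebra, with $c\circ a=a\circ c=ca$
for $c\in C$ and $a\in A$.
\item[(2)] Each $A_i$ is a subalgebra of $A(g)$, and
$A(g)=\Bbbk[x_1][x_2;\delta_2]\cdots[x_n;\delta_n]$ for suitable derivations
$\delta_i$. In particular $A(g)$ is a domain.
\item[(3)] With the coalgebra structure of $A$, the algebra $A(\gamma)$ is a
cocommutative $n$-step IHOE.
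\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $\beta=\beta_g$. By Lemma \ref{lem1.3}(1),
\begin{equation}\label{E3.2.1}\tag{E3.2.1}
\begin{aligned}
\beta(ab,d)&=\sum\beta(a,d_1)\beta(b,d_2),\\
\beta(a,bd)&=\sum\beta(a_1,b)\beta(a_2,d).
\end{aligned}
\end{equation}
For $c\in C$, \eqref{E3.0.1} gives
$\beta(c,a)=\beta(a,c)=\epsilon(c)\epsilon(a)$. Hence $1$ is an identity for
$\circ$, and $\beta(ca,b)=\beta(a,cb)=\epsilon(c)\beta(a,b)$. Since $C$ is a
subcoalgebra, it follows that $\circ$ is $C$-bilinear. As $\beta$ takes values
in $C$, we obtain
\begin{align*}
(a\circ b)\circ d&=\sum\beta(a_1,b_1)\bigl((a_2b_2)\circ d\bigr)\\
&=\sum\beta(a_1,b_1)\beta(a_2,d_1)\beta(b_2,d_2)\,a_3b_3d_3\\
&=\sum\beta(b_1,d_1)\bigl(a\circ(b_2d_2)\bigr)=a\circ(b\circ d).
\end{align*}

(2) Since $V(A_i)\subseteq A_{i-1}$, Lemma \ref{lem1.3}(4) gives
$\beta(A_i,A)\subseteq A_{i-1}$. In particular $A_i$ is closed under $\circ$.
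Fix $i$, and let $U_s=\sum_{0\leq j\leq s}A_{i-1}x_i^j$. By \eqref{E1.2.2}, for
$u\in A_{i-1}$,
$$\Delta(ux_i^s)\equiv\sum u_1\otimes u_2x_i^s\pmod{A_i\otimes U_{s-1}}.$$
Therefore, for $u,v\in A_{i-1}$,
$$(ux_i^s)\circ(vx_i^t)\equiv(u\circ v)\,x_i^{s+t}\pmod{U_{s+t-1}}.$$
So the $\circ$-powers of $x_i$ form a basis of $(A_i,\circ)$ as a left
$(A_{i-1},\circ)$-module, and $x_i\circ u-u\circ x_i\in A_{i-1}$. This
proves (2).

(3) By Lemma \ref{lem1.3}(2), $\beta=\beta_\gamma:A\otimes A\to A$ is a
coalgebra map. Hence $\epsilon(a\circ b)=\epsilon(a)\epsilon(b)$, and
$$\Delta(a\circ b)=\sum\beta(a_1,b_1)a_3b_3\otimes\beta(a_2,b_2)a_4b_4
=\sum(a_1\circ b_1)\otimes(a_2\circ b_2).$$
So each $(A_i,\circ)$ is a bialgebra. It is connected as a coalgebra, hence is
a Hopf algebra \cite[Lemma 5.2.10]{Mo}.
\end{proof}

\subsection{Computation of the PI-degree}
Let $J$ be the ideal $(x_1^{p^n},\dots,x_n^{p^n})$ of $A$. Then
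$G=\Spec A/J=\ker\cF^n$ is a finite subgroup scheme of $W_n$, of order
$p^{n^2}$. The next lemma is a form of the classical self-duality of $G$
\cite[III.4]{De}. We include a proof in our notation.

\begin{lemma}\label{lem3.3}
The radical of the Hall form on $A$ is $J$.
\end{lemma}

\begin{proof}
Let $J'$ be the radical. The form is symmetric, distinct homogeneous
components of $A$ are orthogonal, and Lemma \ref{lem1.3}(1) gives
$$\langle ab,c\rangle=\sum\langle a,c_1\rangle\langle b,c_2\rangle,\qquad
\langle1,c\rangle=\epsilon(c).$$
So $J'$ is a graded ideal and a coideal. It contains $J$ by \eqref{E3.0.1}.
Since $A/J$ is a connected coalgebra, it suffices to show that $A/J\to A/J'$
is injective on primitive elements \cite[Lemma 5.3.3]{Mo}.

A primitive element of $A/J$ is a homomorphism $G\to\mathbb G_a$. Verschiebung
is functorial for commutative group schemes and vanishes on $\mathbb G_a$
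\cite[II.5 and III.3]{De}. So such a homomorphism kills $\cV(G)$, which is the
kernel of the epimorphism $x_1:G\to\alpha_{p^n}$. Hence the primitive elements
are spanned by the $x_1^{p^j}$ with $0\leq j<n$. These have distinct degrees,
and none lies in $J'$, since
$$\langle x_1^{p^j},x_{j+1}\rangle=\langle F^j(x_1),x_{j+1}\rangle
=\langle x_1,V^j(x_{j+1})\rangle=\langle x_1,x_1\rangle=1.$$
As $J'$ is graded, no nonzero linear combination of them lies in $J'$.
\end{proof}

\begin{proposition}\label{pro3.4}
$\PIdeg A(e)\geq p^{n(n-1)/2}$.
\end{proposition}

\begin{proof}
Here $\beta(a,b)=\langle V(a),b\rangle$ is a scalar. Let
$\phi(a)=\sum V(a_1)F(Sa_2)$, so that $\phi$ is the comorphism of $\cV-\cF$.
By Lemma \ref{lem1.3}(1,3),
$$\langle\phi(a),b\rangle=\sum\beta(a_1,b_1)\beta(b_2,Sa_2).$$
By \eqref{E3.2.1}, $\sum\beta(b_1,Sa_1)\beta(b_2,a_2)=\epsilon(a)\epsilon(b)$.
Therefore
\begin{equation}\label{E3.4.1}\tag{E3.4.1}
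a\circ b=\sum\langle\phi(a_1),b_1\rangle\,b_2\circ a_2 .
\end{equation}

Let $z$ lie in the center $Z$ of $A(e)$, and define a linear map
$\theta:A\to A$ by
$$\theta(b)=\sum\langle\phi(z_1),b\rangle z_2-\epsilon(b)z.$$
By \eqref{E3.4.1}, $\sum b_1\circ\theta(b_2)=z\circ b-b\circ z=0$ for all $b$.
For homogeneous $b$, the coproduct $\Delta(b)$ is $1\otimes b$ plus terms whose
second factor has smaller degree. So $\theta=0$, by induction on the degree.
Lemma \ref{lem3.3} now gives
$$\sum\phi(z_1)\otimes z_2-1\otimes z\in J\otimes A.$$
In other words, the function $z$ on $W_n$ is invariant under translation by
the subgroup scheme $\Gamma=(\cV-\cF)(G)$ of $G$. Thus
$C\subseteq Z\subseteq A^\Gamma$.

The kernel of $\cV-\cF$ on $W_n$ is defined by the equations
$$x_1^p=0,\quad x_2^p=x_1,\quad\dots,\quad x_n^p=x_{n-1}.$$
Its coordinate ring is $\Bbbk[x_n]/(x_n^{p^n})$, so it has order $p^n$ and is
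contained in $G$. Hence $\Gamma$ has order $p^{n^2-n}$, and this is the rank
of $A$ over $A^\Gamma=\mathcal O(W_n/\Gamma)$. Finally, $A$ and $A(e)$ are the
same $C$-module, so
$$(\PIdeg A(e))^2=\frac{\rank_CA}{\rank_CZ}
\geq\frac{\rank_CA}{\rank_CA^\Gamma}=p^{n^2-n}.$$
This proves the proposition.
\end{proof}

\begin{theorem}\label{thm3.5}
The $n$-step IHOE $A(\gamma)$ has PI-degree $p^{n(n-1)/2}$.
\end{theorem}

\begin{proof}
Since $\cF^n(\cF-1)$ is surjective on $\Bbbk$-points, the commutative algebra
$A$ has a character $\pi$ with $\pi\gamma=e$. Let $\mathfrak m=C\cap\ker\pi$.
Then $\beta_\gamma(a,b)-\beta_e(a,b)\in\mathfrak m$ for all $a,b$. So we have
an equality of algebras
\begin{equation}\label{E3.5.1}\tag{E3.5.1}
A(\gamma)/\mathfrak mA(\gamma)=A(e)/\mathfrak mA(e).
\end{equation}

For $\chi\in X(A)$ we have $\Delta\tau_\chi=(\id\otimes\tau_\chi)\Delta$. Since
$\beta_e$ has scalar values, $\tau_\chi$ is therefore also an automorphism of
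$A(e)$. These translations preserve $C$. They permute its maximal ideals
transitively, because each such ideal lies under a maximal ideal of $A$.

By Proposition \ref{pro3.4}, $A(e)$ has a simple module of dimension at least
$p^{n(n-1)/2}$. It is annihilated by a maximal ideal of $C$, and after
twisting by a translation we may assume that this ideal is $\mathfrak m$. By
\eqref{E3.5.1} it is then a simple $A(\gamma)$-module. So
$\PIdeg A(\gamma)\geq p^{n(n-1)/2}$, and equality holds by Theorem
\ref{thm2.2}.
\end{proof}

\subsection{The remaining values}

\begin{lemma}\label{lem3.6}
Let $B$ be a cocommutative $l$-step IHOE, let $\chi\in X(B)$ have order $p^j$,
and put $\tau=\tau_\chi$ and $H=B[y;\tau]$.
\begin{enumerate}
\item[(1)] With $y$ primitive, $H$ is a cocommutative $(l+1)$-step IHOE.
\item[(2)] If $\tau$ has order $p^j$ on $Z(B)$, then $\PIdeg H=p^j\PIdeg B$.
\item[(3)] If $B$ is commutative, then $\nu_H$ has order $p^j$.
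\end{enumerate}
\end{lemma}

\begin{proof}
(1) By cocommutativity,
$\Delta\tau=(\tau\otimes\id)\Delta=(\id\otimes\tau)\Delta$. So the coproduct
respects the relations $yb=\tau(b)y$, as does the counit. Thus $H$ is a
connected bialgebra, hence a Hopf algebra.

(2) Let $K=Z(Q(B))$, and suppose that $\sum a_iy^i$ is central in
$Q(B)[y;\tau]$. Commuting it with $K$ shows that $a_i=0$ unless $p^j$ divides
$i$. Since $\tau^{p^j}=\id$, it follows that the center is $K^\tau[y^{p^j}]$.
As $[K:K^\tau]=p^j$, the rank over the center is $p^{2j}(\PIdeg B)^2$.

(3) If $j=0$ then $H$ is a polynomial ring, so assume that $j>0$. Since
$S^2=\id$, we have $\nu_H=\tau_\eta$ for some $\eta\in X(H)$. By Proposition
\ref{pro1.1}(5), $\eta$ restricts to $\chi^{-1}$ on $B$. Restriction
$X(H)\to X(B)$ is injective by Lemma \ref{lem2.3}, so $\eta$ has order $p^j$.
\end{proof}

\begin{theorem}\label{thm3.7}
Let $n\geq2$.
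\begin{enumerate}
\item[(1)] For $0\leq m\leq n(n-1)/2$ there is a cocommutative $n$-step IHOE
of PI-degree $p^m$.
\item[(2)] For $0\leq m\leq n-1$ there is a cocommutative $n$-step IHOE whose
Nakayama automorphism has order $p^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $m=l(l-1)/2+j$ with $1\leq l\leq n-1$ and $0\leq j\leq l$. Let
$B=A(\gamma)$ be constructed from $W_l$, and choose $\chi\in W_l(\mathbb F_p)$
of order $p^j$. Then $\chi\gamma=\epsilon$, so
$\chi(a\circ b)=\chi(a)\chi(b)$. Thus $\chi$ is a character of $B$ of order
$p^j$. Since $\cF$ fixes $\chi$, the map $\tau_\chi$ commutes with $F$. It
therefore has order $p^j$ on the central subalgebra $C=F^l(A_l)$, and so on
$Z(B)$. By Theorem \ref{thm3.5} and Lemma \ref{lem3.6}, $B[y;\tau_\chi]$ has
PI-degree $p^m$. Now adjoin $n-l-1$ central primitive variables.

(2) Apply Lemma \ref{lem3.6}(3) to $B=A_{n-1}$ and an element of
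$W_{n-1}(\mathbb F_p)$ of order $p^m$.
\end{proof}

\section{Antipodes of large order}\label{sec4}

\subsection{A Hopf algebra over $\QQ$}
Let $M_0$ be the $\QQ$-algebra generated by $y,h,f$ with relations
$$[h,y]=y,\qquad[h,f]=f,\qquad[f,y]=y^2.$$
This is the smash product of $\QQ[y]$ with the enveloping algebra of
$\QQ h\oplus\QQ f$, so the monomials $y^ih^jf^k$ form a basis. It is a Hopf
algebra with $y$ and $h$ primitive and
$$\Delta(f)=f\otimes1+1\otimes f+2y\otimes h,\qquad S(f)=-f+2yh.$$
Up to a change of variable it is the algebra $B(0)$ of \cite[Section 7]{Zh}.
Note that $S^2(f)=f+2y$.

\begin{lemma}\label{lem4.1}
Let $u$ and $t-1$ be central formal variables, and put $t^h=\exp(h\log t)$.
\begin{enumerate}
\item[(1)] The following relations hold:
\begin{gather*}
t^hy=ty\,t^h,\qquad\exp(uf)\,t^h=t^h\exp(t^{-1}uf),\\
\exp(uf)\,y=y(1-uy)^{-1}\exp(uf).
\end{gather*}
\item[(2)] $\Delta(\exp(uf))$ is equal to
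$$\exp\bigl(-2\log(1-uy)\otimes h\bigr)\,
\exp\bigl(u(1-uy)\otimes f\bigr)\,\bigl(\exp(uf)\otimes1\bigr).$$
\item[(3)] $S^{2N}(\exp(uf))=(1-uy)^{-2N}\exp(uf)$ for all $N\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Exponentiate $\mathrm{ad}\,h$ and $\mathrm{ad}\,f$, noting that
$(\mathrm{ad}\,f)^k(y)=k!\,y^{k+1}$.

(2) Call the three factors $G_1,G_2,G_3$ and their product $\Phi$. For $v$
commuting with $h$ and $f$ we have $h\exp(vf)=\exp(vf)(h+vf)$. Hence
\begin{align*}
\frac{d\Phi}{du}
&=G_1G_2\Bigl(\frac{2y}{1-uy}\otimes h+2uy\otimes f+(1-2uy)\otimes f\Bigr)G_3
+\Phi\,(f\otimes1)\\
&=\Phi\,(2y\otimes h+1\otimes f+f\otimes1),
\end{align*}
where the last step uses (1). Since $\Phi=1$ at $u=0$, we get
$\Phi=\exp(u\Delta(f))$.

(3) By (1), both sides solve $d\Phi/du=\Phi\,(f+2Ny)$ with $\Phi=1$ at $u=0$.
\end{proof}

\subsection{An integral form}
Let $M$ be the tensor product of copies of $M_0$ indexed by the positive
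integers, and let $y_m,h_m,f_m$ be the generators of the $m$th copy. Define
ring maps $\iota_y,\iota_h,\iota_f:\Lambda\to M$ by
$$\iota_y(P_m)=y_m,\qquad\iota_h(P_m)=\sum_{d\mid m}d\,h_d,\qquad
\iota_f(P_m)=mf_m,$$
and let $\Lambda_y,\Lambda_h,\Lambda_f$ be their images. The map
$a\otimes b\otimes c\mapsto\iota_y(a)\iota_h(b)\iota_f(c)$ is a bijection
$\Lambda^{\otimes3}\otimes\QQ\to M$. Let $L=\Lambda_y\Lambda_h\Lambda_f$ be the
image of $\Lambda^{\otimes3}$.

\begin{lemma}\label{lem4.2}
$L$ is a subring of $M$, and $\Delta(L)\subseteq L\otimes L$.
\end{lemma}

\begin{proof}
Let $\xi=(\xi_1,\dots,\xi_k)$ be central variables, let
$\cR=\Lambda_y[[\xi]]$, and let $\cR_+$ be the ideal generated by the $\xi_i$.
For $u\in\cR$, let $u^{(m)}$ be obtained from $u$ by the substitutions
$y_d\mapsto y_{md}$ and $\xi_i\mapsto\xi_i^m$. For $a\in\Lambda$, the plethysm
$a[u]$ is obtained from $a$ by the substitutions $P_m\mapsto u^{(m)}$. We use
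two standard facts \cite[I.4 and I.8]{Mac}. First, $a[u]\in\cR$; that is, no
denominators occur. Second, for $u\in\cR_+$ there is the Cauchy identity
\begin{equation}\label{E4.2.1}\tag{E4.2.1}
\exp\Bigl(\sum_m\frac1m\,u^{(m)}\otimes P_m\Bigr)
=\sum_\lambda s_\lambda[u]\otimes s_\lambda,
\end{equation}
where the $s_\lambda$ are the Schur functions.

For $u\in\cR_+$ and $t\in1+\cR_+$, define elements of $(M\otimes M)[[\xi]]$ by
$$E(u)=\exp\Bigl(\sum_mu^{(m)}\otimes f_m\Bigr),\qquad
T(t)=\exp\Bigl(\sum_m\log t^{(m)}\otimes h_m\Bigr).$$
By \eqref{E4.2.1}, $E(u)=\sum_\lambda s_\lambda[u]\otimes\iota_f(s_\lambda)$.
Solving degree by degree in $\xi$, we can find $v\in\cR_+$ with
$$t=\sum_{j\geq0}s_{(j)}[v]=\exp\Bigl(\sum_{j\geq1}v^{(j)}/j\Bigr).$$
Then $\sum_m\frac1mv^{(m)}\otimes\iota_h(P_m)=\sum_d\log t^{(d)}\otimes h_d$,
so $T(t)=\sum_\lambda s_\lambda[v]\otimes\iota_h(s_\lambda)$. Thus $E(u)$ has
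coefficients in $\Lambda_y\otimes\Lambda_f$, and $T(t)$ has coefficients in
$\Lambda_y\otimes\Lambda_h$.

Now let $u$ and $t$ lie in $\ZZ[[\xi]]$, and write $E(u)=1\otimes E_0(u)$ and
$T(t)=1\otimes T_0(t)$. The coefficients of $E_0(\sum\xi_i)$ and of
$T_0(\prod(1-\xi_i)^{-1})$ are the images under $\iota_f$ and $\iota_h$ of the
products of $k$ complete symmetric functions. As $k$ varies, they span
$\Lambda_f$ and $\Lambda_h$ respectively. Applying Lemma \ref{lem4.1}(1) in
each copy of $M_0$ gives, for $a\in\Lambda$,
\begin{align*}
T_0(t)\,\iota_y(a)&=a[ty_1]\,T_0(t),\\
E_0(u)\,\iota_y(a)&=a[y_1(1-uy_1)^{-1}]\,E_0(u),\\
E_0(u)\,T_0(t)&=T_0(t)\,E_0(t^{-1}u).
\end{align*}
Compare coefficients, taking $u$ and $t$ in disjoint sets of variables in the
last equation. This shows that
$$\Lambda_h\Lambda_y\subseteq\Lambda_y\Lambda_h,\qquad
\Lambda_f\Lambda_y\subseteq\Lambda_y\Lambda_f,\qquad
\Lambda_f\Lambda_h\subseteq\Lambda_h\Lambda_f.$$
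So $L$ is a ring. In the same way, Lemma \ref{lem4.1}(2) gives
$$\Delta(E_0(u))=T\bigl((1-uy_1)^{-2}\bigr)\,E\bigl(u(1-uy_1)\bigr)\,
\bigl(E_0(u)\otimes1\bigr),$$
so $\Delta(\Lambda_f)\subseteq L\otimes L$. Finally, $\iota_y$ and $\iota_h$
are coalgebra maps, since they send each $P_m$ to a primitive element.
\end{proof}

Fix $r\geq1$, and let $X_1,\dots,X_{3r}$ be the elements
$$\iota_y(x_1),\dots,\iota_y(x_r),\quad\iota_h(x_1),\dots,\iota_h(x_r),\quad
\iota_f(x_1),\dots,\iota_f(x_r),$$
in this order. Let $L_i$ be the $\ZZ$-span of the ordered monomials in
$X_1,\dots,X_i$.

\begin{proposition}\label{pro4.3}
$L_{3r}$ is a Hopf algebra over $\ZZ$, and $B_r:=L_{3r}\otimes\Bbbk$ is a
$3r$-step IHOE.
\end{proposition}

\begin{proof}
Let $Y_1,\dots,Y_{3r}$ be the elements
$$y_1,y_p,\dots,y_{p^{r-1}},\quad h_1,h_p,\dots,h_{p^{r-1}},\quad
f_1,f_p,\dots,f_{p^{r-1}},$$
and let $N_i=\QQ\langle Y_1,\dots,Y_i\rangle\subseteq M$. Then $N_i$ is an Ore
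extension of $N_{i-1}$ with variable $Y_i$. Its automorphism $\sigma_i$ is the
identity for $i\leq2r$. If $Y_i=f_m$, then $\sigma_i$ sends $h_m$ to $h_m-1$
and fixes the other generators. In all cases $\id-\sigma_i$ is locally
nilpotent. By \eqref{E1.2.1}, $X_i\in\QQ^\times Y_i+N_{i-1}$. Hence
$N_i=N_{i-1}[X_i;\sigma_i,\delta_i]$ for some $\delta_i$, and
$$w_i:=\Delta(X_i)-X_i\otimes1-1\otimes X_i\in N_{i-1}\otimes N_{i-1}.$$

The ordered monomials in $X_1,\dots,X_i$ form a $\QQ$-basis of $N_i$. They are
also part of a $\ZZ$-basis of $L$, because $\Lambda=\ZZ[q_1,q_2,\dots]$. Thus
$L_i=L\cap N_i$. By Lemma \ref{lem4.2}, $L_i$ is a ring and
$w_i\in L_{i-1}\otimes L_{i-1}$. For $a\in L_{i-1}$, the element
$X_ia=\sigma_i(a)X_i+\delta_i(a)$ lies in $L_i=\bigoplus_jL_{i-1}X_i^j$.
Therefore $\sigma_i$ and $\delta_i$ preserve $L_{i-1}$, and so does
$\sigma_i^{-1}=\sum_{j\geq0}(\id-\sigma_i)^j$. It follows that
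$L_i=L_{i-1}[X_i;\sigma_i,\delta_i]$.

Since $\epsilon(X_i)=0$, the antipode axiom and induction on $i$ give
$S(X_i)\in-X_i+L_{i-1}$. So each $L_i$ is a Hopf algebra over $\ZZ$. Now tensor
with $\Bbbk$.
\end{proof}

\subsection{The order of the antipode}

\begin{theorem}\label{thm4.4}
The order of the antipode of $B_r$ is divisible by $p^r$. Consequently, for
every $n$ there is an $n$-step IHOE whose antipode has order divisible by
$p^{\lfloor n/3\rfloor}$.
\end{theorem}

\begin{proof}
Let $\xi$ be a single variable. The Artin--Hasse series
$\mathrm{AH}(\xi)=\exp(\sum_{i\geq0}\xi^{p^i}/p^i)$ has coefficients in
$\ZZ_{(p)}$. By \eqref{E1.2.1},
$$\Theta:=\exp\Bigl(\sum_{i\geq0}\xi^{p^i}f_{p^i}\Bigr)
=\prod_{i\geq1}\mathrm{AH}\bigl(\iota_f(x_i)\,\xi^{p^{i-1}}\bigr).$$
Modulo $\xi^{p^r}$, this series has coefficients in $L_{3r}\otimes\ZZ_{(p)}$.
It therefore defines a unit of $B_r[\xi]/(\xi^{p^r})$. By Lemma
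\ref{lem4.1}(3),
$$S^{2N}(\Theta)\equiv\prod_{i=0}^{r-1}
\bigl(1-\xi^{p^i}y_{p^i}\bigr)^{-2N}\,\Theta\pmod{\xi^{p^r}}.$$
In $B_r$ we have $y_{p^i}=y_1^{p^i}$, again by \eqref{E1.2.1}. So in
$B_r[\xi]/(\xi^{p^r})$,
$$S^{2N}(\Theta)\,\Theta^{-1}=(1-\xi y_1)^{-2N(1+p+\dots+p^{r-1})}.$$
The unit $1-\xi y_1$ has order exactly $p^r$, because $y_1=X_1$ is not
nilpotent. Hence $S^{2N}=\id$ forces $p^r$ to divide $2N$. The order of $S$ is
even, since $S$ is an anti-automorphism and $[h_1,y_1]=y_1\neq0$ in $B_r$. This
proves the first claim.

For the second, which is trivial when $n<3$, take $r=\lfloor n/3\rfloor$ and
adjoin $n-3r$ central primitive variables to $B_r$.
\end{proof}

This completes the proof of Theorem \ref{thm0.2}.

\section{Comments and questions}\label{sec5}

\subsection{Small examples}\label{sec5.1}
For $n=2$ the algebra $A(\gamma)$ has the coproduct of $\mathcal O(W_2)$ and
the single relation $[x_2,x_1]=x_1^{p^3}-x_1^{p^2}$. It thus belongs to the
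family classified in \cite[Theorem 0.3]{BZ2}.

For $n=3$, consider the Lie algebra $\mathfrak g$ with basis $x,y,z$ and
brackets $[x,y]=y$, $[x,z]=\lambda z$, $[y,z]=0$, where
$\lambda\notin\mathbb F_p$. The constants of $\mathrm{ad}\,x$ on $\Bbbk(y,z)$
form the subfield $\Bbbk(y^p,z^p)$, of index $p^2$. So $U(\mathfrak g)$ has
PI-degree $p^2$, which exceeds $p^{3/2}$ but is less than the maximum $p^3$.

\subsection{The antipode}
For odd $p$ the bounds in Theorem \ref{thm0.2}(3) agree when $n\leq3$. For
$n\geq4$ we have not been able to close the gap between them.

\begin{question}
Let $p$ be odd. Does the order of the antipode of every $n$-step IHOE over
$\Bbbk$ divide $2p^{\lfloor n/3\rfloor}$?
\end{question}

\subsection{Connected Hopf domains}
The proof of Theorem \ref{thm2.2} depends on the chain of Ore extensions, but
its conclusion makes sense more generally.

\begin{question}
Let $H$ be an affine connected Hopf $\Bbbk$-algebra which is a PI domain of
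Gel'fand--Kirillov dimension $n$. Does $\PIdeg H$ divide $p^{n(n-1)/2}$?
\end{question}

\end{document}
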